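\documentclass[aps,pra,twocolumn,nobibnotes]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal ancilla encoding for the Harrow-Hassidim-Lloyd algorithm\\ and its digital-analog co-design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Harrow-Hassidim-Lloyd algorithm has to write the inverse of each eigenvalue into the amplitude of an ancilla. The explicit circuit of Martin, Ibarrondo, and Sanz for this step is exponential in the number of bits, and the asymptotically cheapest alternatives known to us cost as much as an integer multiplication. Here, we implement the step with $\mathcal{O}(L)$ Clifford+$T$ gates in depth $\mathcal{O}(\log L)$, where $L=\log_2(\kappa/\delta)$, $\kappa$ is the condition number, and $\delta$ is the error. We prove that both bounds are optimal. The circuit uses $\mathcal{O}(L)$ work qubits and never computes the inverse. The method extends to every analytic function, whose $T$ count turns out to be $\mathcal{O}(\log\delta^{-1})$, the same order as for one single-qubit rotation. Finally, on a kite-like processor extended by a sparse tail, the step requires $\mathcal{O}(\log L)$ analog blocks and no SWAP gates.
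\end{abstract}

\maketitle

\section{Introduction}

The Harrow-Hassidim-Lloyd (HHL) algorithm \cite{HHL} prepares a quantum state proportional to the solution of $A\vec x=\vec b$. Its central step, the ancilla quantum encoding (AQE), rotates a qubit so that its amplitude is inversely proportional to an eigenvalue stored in a register of $n_R$ qubits. Martin, Ibarrondo, and Sanz \cite{MIS} gave an AQE that needs no knowledge of the eigenvalues, based on uniformly controlled rotations \cite{Mottonen}. Its size and depth grow as $2^{n_R}$, which is of order $\kappa/\epsilon$ for condition number $\kappa$ and final precision $\epsilon$.

In the literature, this cost is reduced by allowing work qubits and an error $\delta$. The relevant number of bits is then $L=\log_2(\kappa/\delta)$. Newton iteration \cite{Cao} and piecewise polynomials \cite{Haner,Vazquez} give circuits of size polynomial in $L$. Extending the inequality test of Ref.~\cite{Sanders}, Wang \emph{et al.} \cite{WangInv} obtain the inverse as a flagged amplitude from one multiplication and its uncomputation. With the fastest known multiplier \cite{Harvey}, this takes $\mathcal{O}(L\log L)$ gates. Under the network coding conjecture, no Boolean multiplier is asymptotically smaller \cite{Afshani}. Division can also be done in depth $\mathcal{O}(\log L)$, but with superlinear size \cite{BCH}.

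Other methods avoid arithmetic by using an approximation of degree $d$, which is of order $L$ for an analytic function. Signal processing makes $\mathcal{O}(d)$ sequential calls to an encoding of the register \cite{McArdle,OBrien,Claudon}. A Fourier series can be applied with $\mathcal{O}(d+n_R\log d)$ two-qubit gates and continuous rotations \cite{Rosenkranz}, which is again of order $L\log L$.

The cost also depends on the hardware. In digital-analog quantum computation (DAQC), single-qubit gates alternate with analog blocks, that is, evolutions under the native interaction of the processor \cite{Parra}. Reference~\cite{MIS} co-designs a ``kite-like'' processor for the HHL and counts $2^{n_R}$ analog blocks and $(n_R+1)2^{n_R}+1$ single-qubit gates for the AQE.

In this Article, we determine the complexity of the AQE up to constant factors. One circuit achieves $\mathcal{O}(L)$ gates and depth $\mathcal{O}(\log L)$, and no Clifford+$T$ circuit can improve either bound. For any fixed analytic function in place of the inverse, we reach the corresponding bounds with continuous gates, or alternatively the optimal $T$ count. We also prove that an exact AQE needs $\Omega(2^{n_R}/n_R^2)$ gates, so the approximation is essential.

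Our approach is to sample a random operator whose mean is proportional to the desired rotation, and to run the sampler coherently. Several ingredients are known. Turning a coin of bias $z$ into a coin of bias $f(z)$ is the Bernoulli factory problem \cite{Keane}. That literature obtains a coin by reading a randomly chosen digit of $z$, and obtains square roots from random walks \cite{Mossel,Flajolet}. Binary and Taylor expansions were applied to amplitudes in Ref.~\cite{WangQAA}. Closest in spirit is the optimal preparation of the phase-gradient state, which is one fixed exponential, by a linear combination of unitaries with labels of variable length \cite{Zhang}. For a fixed single-qubit rotation, depth $\mathcal{O}(\log\log\delta^{-1})$ is reached in Ref.~\cite{Vasconcelos}. Our new ingredient is a circuit of linear size and logarithmic depth that flips a coin of bias $z^k$, where both $z$ and $k=\mathcal{O}(L)$ are inputs, with error exponentially small in $L$.

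The Article is organized as follows. Section~\ref{sec:digital} recalls the algorithm (Sec.~\ref{sec:hhl}), constructs the AQE (Sec.~\ref{sec:aqe}), extends it to other functions (Sec.~\ref{sec:general}), and proves its optimality (Sec.~\ref{sec:lower}). Section~\ref{sec:arch} describes the processor and Sec.~\ref{sec:daqc} the DAQC protocol. We conclude in Sec.~\ref{sec:concl}.

\section{Fully quantum implementation with linear encoding cost}\label{sec:digital}

In this section, we work with digital circuits without measurements. Any qubits may interact, and gates on disjoint qubits may act simultaneously.

\subsection{Description of the HHL algorithm}\label{sec:hhl}

Let $A$ be Hermitian with spectrum in $[1/\kappa,1)$, where $\kappa=2^\ell$ has been rounded up to a power of two and $1\le\ell<n_R$. First, quantum phase estimation (QPE) acts on the memory qubits, which hold $|b\rangle$, and writes into the register an integer $p$. It represents the eigenvalue estimate
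\begin{equation}
\lambda=\frac{p}{2^{n_R}}=\sum_{j\ge1}d_j2^{-j},
\end{equation}
with digits $d_j\in\{0,1\}$ and $d_j=0$ for $j>n_R$. Second, the AQE applies
\begin{align}
U_u&=\sum_p|p\rangle\langle p|\otimes R\big(u(\lambda)\big),\\
R(u)&=\sqrt{1-u^2}\,I+uJ,
\end{align}
where $J=XZ$ acts on the ancilla, so that $J^2=-I$ and $J|0\rangle=|1\rangle$. Third, the QPE is undone and the run is accepted if the ancilla is found in $|1\rangle$.

For linear systems we use the normalization of Ref.~\cite{HHL},
\begin{equation}\label{eq:u}
u(\lambda)=\begin{cases}1/(2\kappa\lambda)&\text{if }\lambda\ge1/\kappa,\\ d_{\ell+1}&\text{otherwise.}\end{cases}
\end{equation}
The second line only concerns values below the spectrum, and all our bounds also hold if it is replaced by zero. With the present choice, $\kappa=2^{n_R-1}$ gives $u=0$ for $p=0$ and $u=1/p$ otherwise. This is the AQE of Ref.~\cite{MIS}, up to a fixed change of basis on the ancilla.

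A circuit $\mathcal{C}$ with work qubits implements $U_u$ with error $\delta$ if
\begin{equation}\label{eq:error}
\big\|\mathcal{C}|\psi\rangle|0\rangle_{\rm W}-(U_u|\psi\rangle)|0\rangle_{\rm W}\big\|\le\delta
\end{equation}
for every state $|\psi\rangle$ of register and ancilla. In particular, the work qubits must be reset. We assume $\delta\le1/10$ throughout.

\subsection{Ancilla quantum encoding}\label{sec:aqe}

Our main result is the following. \emph{For every $n_R$, $\kappa$, and $\delta>0$ as above, the AQE of Eq.~\eqref{eq:u} can be implemented with error $\delta$ using Hadamard, NOT, CNOT, and Toffoli gates, with}
\begin{equation}\label{eq:main}
\text{size }\mathcal{O}(L),\qquad\text{depth }\mathcal{O}(\log L),
\end{equation}
\emph{and $\mathcal{O}(L)$ work qubits. The constants are absolute.} These gates have exact Clifford+$T$ decompositions of constant size.

We first reduce the problem to classical sampling and then build the sampler. Boolean circuits have gates of fan-in at most two and, for the moment, unrestricted fan-out. Fix a power of two $N\ge16$, which will be of order $L$. We call a circuit \emph{lean} if it has size $\mathcal{O}(N)$ and depth $\mathcal{O}(\log N)$. A constant number of lean circuits compose into a lean circuit.

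\subsubsection{From coins to rotations}

A \emph{sampler} is a Boolean circuit that receives digits of $\lambda$ and random bits, called coins, and outputs a label
\begin{equation}
G\in\{0,\pm I,\pm J\}.
\end{equation}
Let $r\ge1$ be a fixed integer and $\alpha=1/\sin[\pi/(4r+2)]$. Suppose that a lean sampler satisfies
\begin{equation}\label{eq:sampler}
\big\|\E G-R(u(\lambda))/\alpha\big\|\le\eta\le\frac1{2\alpha}
\end{equation}
for every $\lambda$. We show that a lean quantum circuit then implements $U_u$ with error at most
\begin{equation}\label{eq:oaaerror}
(2\alpha+4r+2)\,\eta.
\end{equation}

A Boolean circuit with a bounded number of outputs can be given fan-out two at the price of constant factors in both size and depth \cite{HKP}. We apply this after placing a buffer behind each input. We then assign a fresh scratch qubit to each gate and evaluate the circuit with NOT, CNOT, and Toffoli gates. Every qubit takes part in $\mathcal{O}(1)$ gates, so each Boolean layer becomes $\mathcal{O}(1)$ quantum layers.

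Let $P$ prepare the coin qubits with amplitudes equal to the square roots of their probabilities. For fair coins, $P$ is a layer of Hadamard gates. Let $S$ compute the label, act on it, and uncompute it. The action is to apply $G$ to the ancilla if $G\ne0$, and to flip a flag qubit if $G=0$. With a three-bit label, this takes $\mathcal{O}(1)$ gates from our set, since $Z=HXH$. The scratch qubits are reset exactly, and $W=P^\dagger SP$ satisfies
\begin{equation}
\langle0|W|0\rangle=\sum_p|p\rangle\langle p|\otimes\E G,
\end{equation}
where $|0\rangle$ refers to coins and flag. This is a linear combination of unitaries \cite{ChildsWiebe}.

Fix $p$. Real matrices $aI+bJ$ behave as complex numbers $a+ib$, with the operator norm as modulus. Hence $\E G=Q\sin\theta$ for a rotation $Q$ and an angle $0<\theta<\pi/2$. Equation~\eqref{eq:sampler} gives $|\sin\theta-1/\alpha|\le\eta$, so $\sin\theta\le3/4$ and
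\begin{equation}\label{eq:close}
\|Q-R\|\le2\alpha\eta,\qquad\Big|\theta-\frac{\pi}{4r+2}\Big|\le2\eta.
\end{equation}
Let $F=2|0\rangle\langle0|-I$ on coins and flag. Whenever $\langle0|W|0\rangle=Q\sin\theta$ with $Q$ unitary, oblivious amplitude amplification \cite{Berry} states that $(-WFW^\dagger F)^rW$ maps $|0\rangle|\phi\rangle$ to
\begin{equation}
\sin[(2r+1)\theta]\,|0\rangle Q|\phi\rangle+\cos[(2r+1)\theta]\,|\Phi^\perp\rangle,
\end{equation}
where $|\Phi^\perp\rangle$ is a unit vector with no component on $|0\rangle$. By Eq.~\eqref{eq:close}, this state is within the distance \eqref{eq:oaaerror} of $|0\rangle R|\phi\rangle$. All operators are block diagonal in $p$, so the bound holds for superpositions too.

The reflection $F$ is lean: compute an OR tree, apply $Z$, and uncompute. The overall sign is $J^2$. Since $r$ is constant, the whole circuit is lean.

\subsubsection{Elementary operations}

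We use the following standard lean circuits \cite{Wegener}. On strings of length $\mathcal{O}(N)$, one can take the AND, count the ones, locate the first one, erase all bits beyond a given position, and select one of several blocks. On integers of $\mathcal{O}(\log N)$ bits, one can add, compare, and multiply.

Locating the $k$th one of a string, for an input $k$, is also lean. Pad the string to length $m^3=\mathcal{O}(N)$, with $m$ a power of two. Cut it into $m$ blocks and count the ones in each. Compute each of the $m$ prefix sums of these counts with its own carry-save tree. This takes $\mathcal{O}(m^2\log N)=\mathcal{O}(N)$ gates and depth $\mathcal{O}(\log N)$. Comparing the sums with $k$ identifies the block containing the $k$th one, or shows that there is none. Select that block and subtract the preceding sum from $k$. Three such rounds give the position.

We also need to read $q$ addresses from one table of $B\ge2$ bits, where $q$ and $B$ are powers of two and the table is itself an input. Separate multiplexers would cost $\mathcal{O}(qB)$ gates. This can be lowered to
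\begin{equation}\label{eq:lookup}
\mathcal{O}\!\left(\frac{qB}{\min(q,B)^{\gamma}}\right),\qquad\gamma=\frac{3-\log_27}{2}>0,
\end{equation}
in depth $\mathcal{O}(\log qB)$. The idea is to batch the queries into a matrix product, as has been done in private information retrieval \cite{Beimel}.

Arrange the table as a $B_1\times B_2$ matrix $Y$, with powers of two $B_1\le B_2\le2B_1$. Decode the row part of each address into a unit vector, and stack these into a $q\times B_1$ matrix $E$. Row $i$ of the product $EY$ over $\mathbb{F}_2$ contains the $i$th answer, which a multiplexer extracts. Put $b=\min(q,B_1)$. The product splits into $qB/b^3$ products of $b\times b$ matrices. Strassen's algorithm \cite{Strassen} performs each with $\mathcal{O}(b^{3-2\gamma})$ gates in depth $\mathcal{O}(\log2b)$. The decoders, the sums of blocks, and the multiplexers add $\mathcal{O}(qB/b)$ gates and depth $\mathcal{O}(\log B)$. The total size is $\mathcal{O}(qB\,b^{-2\gamma})$, and $b^2\ge\min(q,B)/2$ gives Eq.~\eqref{eq:lookup}.

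\subsubsection{A coin for a power}

Let $y_0,y_1,\dots$ be a sequence of bits, let $0\le s<N$ and $0\le k\le N/4$ be integers, and define
\begin{equation}
z=\sum_{j\ge1}y_{s+j}2^{-j}.
\end{equation}
We construct a lean circuit with inputs $y_0,\dots,y_{2N-1}$, $s$, $k$, and fair coins, whose output bit $C$ obeys
\begin{equation}\label{eq:power}
|\E C-z^k|\le e^{-N/16},
\end{equation}
with the convention $0^0=1$.

Consider an infinite sequence of fair coins $\omega_1,\omega_2,\dots$ and set $\omega_0=1$. Let $0=t_0<t_1<\cdots$ be the positions of its ones. The gaps $g_i=t_i-t_{i-1}$ are independent, with $\Pr(g_i=j)=2^{-j}$. Therefore
\begin{equation}\label{eq:gaps}
\E\prod_{i=1}^ky_{s+g_i}=z^k.
\end{equation}
The circuit holds only $\omega_0,\dots,\omega_{N-1}$. It outputs the product in Eq.~\eqref{eq:gaps} if $t_k<N$, and zero otherwise. In the latter case, at most a quarter of the $N-1$ fair coins are ones. By Hoeffding's inequality, this has probability at most $e^{-(N-1)/8}$, which proves Eq.~\eqref{eq:power}.

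Reading the $k$ digits separately would cost $\mathcal{O}(N^2)$ gates. We save by observing that short gaps address a small table, while long gaps are few. The circuit has four stages.

(i) \emph{Truncation.} Locate $t_k$ and erase all later ones.

(ii) \emph{Gaps.} Place a complete binary tree over the $N$ positions. At each node, record whether its interval contains a one, and the positions of the first and last ones relative to the start of the interval. At height $h$, these data follow from those of the children with $\mathcal{O}(h)$ gates in constant depth. If both children contain a one, the node \emph{owns} the gap
\begin{equation}
g=2^{h-1}+\text{first(right)}-\text{last(left)}<2^h.
\end{equation}
The owned gaps are exactly $g_1,\dots,g_k$, because each pair of consecutive ones is assigned to its lowest common ancestor. All these differences are evaluated in parallel once the tree is complete. The size of this stage is $\sum_h\mathcal{O}(hN/2^h)=\mathcal{O}(N)$.

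(iii) \emph{Tables.} Let $Y_h$ consist of the $2^{h+1}$ consecutive bits of $y$ starting at position $2^h\lfloor s/2^h\rfloor$. For $h=\log_2N$, this is the whole input. The table $Y_{h-1}$ is the part of $Y_h$ starting at offset $0$ or $2^{h-1}$, according to one bit of $s$. It thus follows from $Y_h$ with $\mathcal{O}(2^h)$ gates in constant depth, and all tables together cost $\mathcal{O}(N)$. For $g<2^h$,
\begin{equation}
y_{s+g}=Y_h\big[(s\bmod2^h)+g\big].
\end{equation}
Each node computes this address with $\mathcal{O}(h)$ gates.

(iv) \emph{Lookups.} The $q=N/2^h$ nodes of height $h$ all read the table $Y_h$, of size $B=2^{h+1}$. We treat all heights in parallel. By Eq.~\eqref{eq:lookup}, the number of gates is of order
\begin{equation}
\sum_{h=1}^{\log_2N}\frac{N}{\min(N/2^h,2^h)^\gamma}\le\frac{2N}{1-2^{-\gamma}}.
\end{equation}
Nodes that own no gap replace their answer by one. The output is the AND of all answers and of the bit indicating $t_k<N$.

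Each stage has size $\mathcal{O}(N)$ and depth $\mathcal{O}(\log N)$, so the circuit is lean.

\subsubsection{The sampler for the inverse}

Take $N>\ell$ and $r=1$, so that $\alpha=2$. If $d_1=\dots=d_\ell=0$, the sampler outputs $J^{d_{\ell+1}}$ or $0$ with equal probability, and Eq.~\eqref{eq:sampler} holds with no error.

Otherwise, let $s\le\ell$ be the position of the leading one of $\lambda$, and put $y_0=0$ and $y_j=1-d_j$ for $j\ge1$. Then $\lambda=2^{-s}(2-z)$, and
\begin{equation}\label{eq:w}
w\equiv2u(\lambda)=\frac{2^{-(\ell-s)}}{2-z}\le1.
\end{equation}
Let $\beta_i=4^{-i}\binom{2i}{i}$. Multiplying $(1-u^2)^{-1/2}=\sum_i\beta_iu^{2i}$ by $1-u^2$, we obtain
\begin{equation}\label{eq:series}
\frac12R(u)=\sum_{m\ge0}2^{-m-1}\,w^mD_m,
\end{equation}
where $D_0=I$, $D_1=J$, and, for $i\ge1$,
\begin{equation}
D_{2i}=(\beta_i-\beta_{i-1})I,\qquad D_{2i+1}=0.
\end{equation}
We sample Eq.~\eqref{eq:series} in four steps, each with its own fair coins.

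(a) Let $m$ be the number of zeros before the first one of a coin string, so that $m$ has probability $2^{-m-1}$. If $m>N/16$, output $G=0$. This happens with probability less than $2^{-N/16}$.

(b) Set $C_1=1$ if the first $\min[m(\ell-s),N]$ coins of a string are all zero, and $C_1=0$ otherwise. The mean of $C_1$ is within $2^{-N}$ of $2^{-m(\ell-s)}$. The product $m(\ell-s)$ involves only $\mathcal{O}(\log N)$ bits.

(c) Let $k$ be the number of zeros before the $m$th one of a string, with $k=0$ if $m=0$. For an infinite string, $k$ is a sum of $m$ independent variables distributed as in (a), and hence
\begin{equation}
\E z^k=(2-z)^{-m}.
\end{equation}
We use $N/4$ coins and set $C_2=0$ if they contain fewer than $m$ ones. Since $m\le N/16$, Hoeffding's inequality bounds this probability by $e^{-N/32}$. Otherwise $k\le N/4$, and $C_2$ is the coin of Eq.~\eqref{eq:power}. The mean of $C_2$ is within $e^{-N/32}+e^{-N/16}$ of $(2-z)^{-m}$.

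(d) For $m=0$ and for odd $m$, put $\widehat D=D_m$. For even $m\ge2$, put $\widehat D=(\chi_m-\chi_{m-2})I$, where $\chi_j$ indicates that exactly half of the first $j$ coins of a string are ones. Since $\E\chi_{2i}=\beta_i$, the mean of $\widehat D$ is $D_m$.

The output is $G=C_1C_2\widehat D\in\{0,\pm I,J\}$, and every step is lean. Given $m$, the three factors are independent and have norm at most one. Each of the four errors listed above is at most $e^{-N/32}$. Thus Eqs.~\eqref{eq:w} and \eqref{eq:series} give Eq.~\eqref{eq:sampler} with $\eta=4e^{-N/32}$.

By Eq.~\eqref{eq:oaaerror}, the quantum circuit has error at most $40e^{-N/32}$. We choose the least power of two with
\begin{equation}\label{eq:N}
N\ge\max\{\ell+1,\;32\ln(40/\delta)\},
\end{equation}
which also ensures $\eta\le1/4$. Then $N=\mathcal{O}(L)$, and Eq.~\eqref{eq:main} is proved. Fewer than $2N$ register qubits are read, so the cost does not depend on $n_R$.

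Let us relate $\delta$ to the precision of the algorithm. If the eigenvalue estimates lie in $[1/\kappa,1)$, the accepted branch has norm at least $1/(2\kappa)$. An error $\delta$ then changes the normalized accepted state by at most $4\kappa\delta$. Taking $\delta=\epsilon/(4\kappa)$, the AQE has size $\mathcal{O}(\log(\kappa/\epsilon))$ and depth $\mathcal{O}(\log\log(\kappa/\epsilon))$. Both quantities are of order $\kappa/\epsilon$ in Ref.~\cite{MIS}.

\subsection{Encoding of general functions}\label{sec:general}

The generalized HHL prepares $f(A)|b\rangle$ and needs $U_f$. \emph{Let $f:[0,1]\to(-1,1)$ be analytic in a neighborhood of $[0,1]$. For every $n_R$, the unitary $U_f$ can be implemented with error $\delta$ by $\mathcal{O}(\log\delta^{-1})$ one- and two-qubit gates in depth $\mathcal{O}(\log\log\delta^{-1})$. It can also be implemented by a Clifford+$T$ circuit with $\mathcal{O}(\log\delta^{-1})$ $T$ gates and work qubits.} The constants depend only on $f$.

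To see this, put $f_0=\sqrt{1-f^2}$ and $f_1=f$. There are constants $s$ and $M$ such that both functions are holomorphic and bounded by $M$ on every closed disk of radius $2^{1-s}$ centered in $[0,1]$. Write $\lambda=a+2^{-s}z$, where $a$ is given by the first $s$ digits and $z=\sum_{j\ge1}d_{s+j}2^{-j}$. Cauchy's estimate gives
\begin{equation}
f_i(\lambda)=\sum_{k\ge0}c_{a,i,k}z^k,\qquad|c_{a,i,k}|\le M2^{-k},
\end{equation}
with real coefficients. Choose the constant $r$ so that $\alpha>2^{s+2}M$, and take $N>s$.

The sampler draws a triple $(a',i,k)$ with $k<N/4$, with probability $|c_{a',i,k}|/\alpha$. These probabilities sum to less than one, and the remainder gives $G=0$. If $a'=a$ and the coin of Eq.~\eqref{eq:power}, now with $y_j=d_j$, equals one, the output is $\mathrm{sgn}(c_{a,i,k})J^i$. Otherwise it is zero. Equation~\eqref{eq:sampler} then holds with
\begin{equation}
\eta\le e^{-N/16}+\frac{4M}{\alpha}2^{-N/4}\le2e^{-N/16},
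\end{equation}
so $N=\mathcal{O}(\log\delta^{-1})$ suffices.

It remains to draw the triple. There are $K=\mathcal{O}(N)$ triples, with probabilities $\mu_0,\dots,\mu_{K-1}$, numbered so that $a'$, $i$, and $k$ are fields of the binary index. Take $K$ independent coins, the $j$th with bias $\mu_j/(1-\sum_{j'<j}\mu_{j'})$. The first one appears at position $j$ with probability $\mu_j$. Locating it and reading the sign from a fixed table are lean operations, and $P$ is a layer of single-qubit rotations. This proves the first statement.

For the second, we use Theorem 1.1 of Ref.~\cite{GKW}. It states that any $\nu$-qubit state can be prepared with error $\eta'$ by a Clifford+$T$ circuit with $\mathcal{O}\big(\sqrt{2^\nu\log(1/\eta')}+\log(1/\eta')\big)$ $T$ gates and ancillas. Let $P$ prepare the index directly in this way, with amplitudes $\sqrt{\mu_j}$ and one more basis state for the remainder. For $2^\nu=\mathcal{O}(N)$ and $\eta'=e^{-N}$, this takes $\mathcal{O}(N)$ $T$ gates and changes $\E G$ by at most $2\eta'$. We include the ancillas of $P$ in the reflection $F$. The rest of the circuit consists of $\mathcal{O}(N)$ Clifford and Toffoli gates, which proves the claim. In this version, $P$ uses $\mathcal{O}(N^2)$ Clifford gates and we claim no optimal depth.

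The proof is unchanged for $f_0=\cos\varphi$ and $f_1=\sin\varphi$, with $\varphi$ real and analytic. Preparing the ancilla in an eigenstate of $J$ then gives the phase $e^{i\varphi(\lambda)}$ at the same cost.

\subsection{Optimality of the encoding}\label{sec:lower}

The following bounds allow any number of work qubits. Let $\langle Z\rangle_\lambda$ be the final expectation value of $Z$ on the ancilla for the input $|p\rangle|0\rangle|0\rangle_{\rm W}$. Equation~\eqref{eq:error} implies
\begin{equation}\label{eq:Z}
\big|\langle Z\rangle_\lambda-[1-2u(\lambda)^2]\big|\le2\delta.
\end{equation}
Only the gates in the backward light cone of the ancilla affect this value. For gates on at most three qubits, a cone of $\Gamma$ gates covers at most $2\Gamma+1$ qubits, and a circuit of depth $D$ has $\Gamma<3^D$. It is therefore enough to bound $\Gamma$ from below.

\emph{Number of digits.} Start from $\lambda=1/\kappa$ and flip the digit $d_j$. For $j<\ell$, the amplitude drops from $1/2$ to at most $1/6$, so $1-2u^2$ changes by at least $4/9>4\delta$. For $j>\ell$, put $x=2^{\ell-j}\le1/2$. The change is then $[1-(1+x)^{-2}]/2\ge x/2$, which exceeds $4\delta$ if $j<L-3$. By Eq.~\eqref{eq:Z}, all these digits lie in the cone. Hence, for any such gate set,
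\begin{equation}\label{eq:cone}
2\Gamma+1\ge\min(n_R,L)-5.
\end{equation}

\emph{Precision.} Consider a Clifford+$T$ circuit whose cone contains $\tau$ gates $T$ or $T^\dagger$. We use a denominator argument of the kind found in Ref.~\cite{Beverland}. In the Pauli basis, Clifford gates act as signed permutations, and $T$ acts as a matrix with entries $0$, $1$, and $\pm1/\sqrt2$. Thus $2^{\tau/2}\langle Z\rangle_\lambda\in\mathbb{Z}[\sqrt2]$. The conjugation $\sqrt2\mapsto-\sqrt2$ amounts to appending a $Z$ to each $T$ or $T^\dagger$. The conjugate of $\langle Z\rangle_\lambda$ is then also an expectation value, and lies in $[-1,1]$.

For $\lambda=3/(2\kappa)$ we have $1-2u^2=7/9$. The number $2^{\tau/2}(9\langle Z\rangle_\lambda-7)$ belongs to $\mathbb{Z}[\sqrt2]$, and it is nonzero because $7/9$ is not a dyadic rational. Its product with its conjugate is a nonzero integer, so
\begin{equation}\label{eq:T}
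1\le2^\tau\cdot18\delta\cdot16.
\end{equation}
Hence $\Gamma\ge\tau\ge\log_2\delta^{-1}-9$.

Since $\min(n_R,L)\ge\log_2\kappa$, Eqs.~\eqref{eq:cone} and \eqref{eq:T} together give $\Gamma=\Omega(L)$. \emph{Every Clifford+$T$ circuit for the AQE therefore has size $\Omega(L)$ and depth $\Omega(\log L)$.} If $n_R=\Omega(L)$, as in the HHL, the same holds for arbitrary two-qubit gates.

\emph{General functions.} Let $f$ be as in Sec.~\ref{sec:general} and nonconstant, and let $n_R\ge\log_2\delta^{-1}$, with $\delta$ small. There is a dyadic interval, with left end $\lambda_0$, on which $|(f^2)'|$ lies between two positive constants. For $j$ above a constant, flipping digit $j$ of $\lambda_0$ changes $1-2f^2$ by $\Theta(2^{-j})$. This exceeds $4\delta$ up to an index $j_*=\log_2\delta^{-1}-\mathcal{O}(1)$, so $\Gamma=\Omega(\log\delta^{-1})$. Moreover, flipping digit $j_*$ changes $\langle Z\rangle$ by a nonzero amount of size $\mathcal{O}(\delta)$. For a Clifford+$T$ circuit, the conjugate of this change has modulus at most two, and the argument above gives $2^\tau=\Omega(1/\delta)$. The size, depth, and $T$ count of Sec.~\ref{sec:general} are thus optimal for every nonconstant $f$ in this regime.

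\emph{Exact encoding.} Finally, let $u=1/p$ and $\delta=0$, and consider a circuit of $\Gamma$ arbitrary two-qubit gates. We adapt the dimension argument of Shoup and Smolensky \cite{Shoup}; see Ref.~\cite{Jia} for related algebraic bounds on quantum circuits. Each amplitude $\sqrt{p^2-1}/p$ is an integer polynomial in the $16\Gamma$ gate entries, of degree at most one in each entry.

Consider the $K$ values $p<2^{n_R}$ for which $p+1$ is an odd prime. No product of the numbers $(p+1)(p-1)$ over a nonempty set of these values is a square, because its largest prime factor occurs once. The $2^K$ subset products of the corresponding amplitudes are therefore nonzero rational multiples of square roots of distinct squarefree integers. Such numbers are linearly independent over $\mathbb{Q}$. On the other hand, they lie in the rational span of $(K+1)^{16\Gamma}$ monomials in the gate entries. Chebyshev's bound $K=\Omega(2^{n_R}/n_R)$ now gives
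\begin{equation}
\Gamma\ge\frac{K}{16\log_2(K+1)}=\Omega\!\left(\frac{2^{n_R}}{n_R^2}\right).
\end{equation}
Among exact circuits, the one in Ref.~\cite{MIS} is thus within a factor $\mathcal{O}(n_R^2)$ of the optimal size.

\section{Co-designed processor architecture for the encoding}\label{sec:arch}

In the kite of Ref.~\cite{MIS}, the register qubits are coupled to one another, to the memory, and to the ancilla. We keep the register and memory couplings, which serve the QPE. We replace the ancilla and its $n_R$ couplings by a \emph{tail}, formed by the ancilla and the $\mathcal{O}(L)$ work qubits.

Each register qubit read by the AQE is coupled to its own partner in the tail, and there are no other couplings to the tail. One layer of CNOT gates copies the digits to the partners. The circuit of Sec.~\ref{sec:aqe} then runs inside the tail, and a second layer erases the copies. The erasure is exact, because that circuit is block diagonal in the digits.

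To define the couplings inside the tail, decompose the circuit into single-qubit and controlled-$Z$ ($cZ$) gates, and couple two qubits whenever they share a $cZ$. The circuit consists of three uses of $W$ or $W^\dagger$ and two of $F$, and in each of them every qubit takes part in $\mathcal{O}(1)$ gates. The number of neighbors of any tail qubit, including the ancilla, is therefore at most an absolute constant $\Delta$. No SWAP gates are required.

Some of these couplings must be long. On a square lattice, a light cone of depth $D$ covers $\mathcal{O}(D^2)$ qubits, so the count of digits in Sec.~\ref{sec:lower} excludes logarithmic depth.

\section{Digital-analog implementation for the encoding}\label{sec:daqc}

As in Ref.~\cite{MIS}, we take the native interaction to be a homogeneous Ising Hamiltonian,
\begin{equation}
H_I=\sum_{\langle a,b\rangle}Z_aZ_b,
\end{equation}
with the coupling strength set to one. The sum runs over the whole processor, including the register and the memory, and no coupling can be switched individually. We use stepwise DAQC, in which single-qubit gates act between the analog blocks, and we ignore global phases.

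Surrounding a block with $X$ gates on qubit $a$ reverses the sign of $Z_a$. A sequence of blocks with signs $\sigma_a(t)=\pm1$ therefore produces
\begin{equation}
\prod_{\langle a,b\rangle}e^{-i\phi_{ab}Z_aZ_b},\qquad\phi_{ab}=\int\sigma_a(t)\sigma_b(t)\,dt.
\end{equation}
The angles $\phi_{ab}=0$ and $\pi$ act trivially, while $\phi_{ab}=\pi/4$ gives a $cZ$ up to two single-qubit rotations. All our sequences last a total time $\pi$, so that idle qubits need no refocusing pulses.

To copy the register, evolve for a time $5\pi/8$, and then for $3\pi/8$ with the sign of every tail qubit reversed. The couplings inside the tail, and those among register and memory qubits, acquire the angle $\pi$. The couplings between register qubits and their partners acquire $\pi/4$. With Hadamard gates on the partners, each copying layer takes two analog blocks and $\mathcal{O}(L)$ single-qubit gates.

Now consider a layer of $cZ$ gates inside the tail. Say that two of its gates conflict if a coupling joins them. Each gate conflicts with at most $2\Delta-2$ others, so greedy coloring splits the layer into at most $2\Delta-1$ groups without conflicts. For one group, apply the following four blocks to all its pairs $(a,b)$ at once:
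\begin{equation}
\begin{array}{c|cccc}
\text{time}&5\pi/16&3\pi/16&5\pi/16&3\pi/16\\ \hline
\sigma_a&+&+&-&-\\
\sigma_b&+&-&-&+
\end{array}
\end{equation}
All other qubits keep the sign $+$. Each selected pair acquires the angle $\pi/4$. A coupling between a selected and an idle qubit acquires $0$, and one between two idle qubits acquires $\pi$. There are no other couplings, because the group has no conflicts. The group is thus implemented exactly, with four $X$ gates and two rotations per $cZ$.

The circuit has $\mathcal{O}(\log L)$ layers and $\mathcal{O}(L)$ gates. \emph{The AQE with error $\delta$ therefore requires $\mathcal{O}(\log L)$ analog blocks, a total analog time $\mathcal{O}(\log L)$, and $\mathcal{O}(L)$ single-qubit gates.} For the rotation of Ref.~\cite{MIS} and $\delta=2^{-\Theta(n_R)}$, the number of blocks falls from $2^{n_R}$ to $\mathcal{O}(\log n_R)$. The number of single-qubit gates falls from $(n_R+1)2^{n_R}+1$ to $\mathcal{O}(n_R)$. The same procedure applies to the first circuit of Sec.~\ref{sec:general}.

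\section{Conclusions}\label{sec:concl}

We have shown that the AQE of the HHL algorithm has Clifford+$T$ size $\Theta(\log(\kappa/\delta))$ and depth $\Theta(\log\log(\kappa/\delta))$, and that a single circuit attains both. Writing an inverse into an amplitude thus has the asymptotic gate cost of an addition, and the multiplication used by earlier methods is unnecessary. Every fixed analytic function can be written into an amplitude or a phase with $\mathcal{O}(\log\delta^{-1})$ $T$ gates. On a kite with a tail of bounded degree, the number of analog blocks is doubly logarithmic in $\kappa/\delta$.

These results concern the AQE alone and leave the cost of the QPE unchanged. Our circuit also needs $\mathcal{O}(L)$ work qubits, whereas that of Ref.~\cite{MIS} needs none. The constants in Eqs.~\eqref{eq:lookup} and \eqref{eq:N} are large, and we claim no advantage for the small registers of present devices. It remains open whether the optimal size and depth can be reached with $o(L)$ work qubits.

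\end{document}
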